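\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{PHANTOM DIVIDE LINE CROSSING IN EXACT CHAMELEON COSMOLOGIES
WITHOUT GHOSTS AND WITHOUT SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct exact chameleon cosmologies which contain three arbitrary
functions and have no Killing vectors. The scalar field is canonical and the
matter is dust of positive density. In the metric to which the dust is coupled,
every dust worldline goes from a Big Bang to a Big Rip and crosses the phantom
divide line exactly once. One family of such solutions is elementary. The
Bang-to-Rip law considered by Cannata and Kamenshchik is the background of a
family of this kind if and only if its exponent satisfies $\alpha<1$. We also
find models with a positive potential, one of them elementary, which describe
an apparent phantom crossing together with the exact nonlinear growth of
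inhomogeneities.
\end{abstract}

\noindent{\it Keywords:} dark energy; chameleon cosmology; phantom divide line
crossing; inhomogeneous exact solutions

\section{Introduction}

The accelerated expansion of the universe \cite{cosmic} is usually attributed to
dark energy. It is not known whether the ratio $w$ of its pressure to its energy
density can pass through the value $-1$, the phantom divide line. Recent data
favor such a passage \cite{DESI}, and a lasting phase with $w<-1$ can end in a
Big Rip \cite{Rip}. A single canonical, minimally coupled scalar field cannot
cross this line. One is thus led to fields which interact with matter, such as
the chameleon \cite{chameleon}.

Cannata and Kamenshchik \cite{CK} worked with the version of chameleon cosmology
proposed in \cite{FS}, which contains a potential $V(\phi)$ and a coupling
function $f(\phi)$. They chose these functions so that the flat Friedmann
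universe with
\begin{equation}
a(t)=a_0\left(\frac{t}{t_R-t}\right)^{\alpha},\qquad
H=\frac{\dot a}{a}=\frac{\alpha}{t}+\frac{\alpha}{t_R-t},\qquad \alpha>0,
\label{law}
\end{equation}
is an exact solution. This ``Bang-to-Rip'' universe crosses the phantom divide
line at $t=t_R/2$.

Their result has two limitations. First, it gives one homogeneous and isotropic
solution for each model. Second, for a fluid with $p=\gamma\rho$ their equations
imply $\dot H=-\frac32[\dot\phi^2+(1+\gamma)\rho f]$. Hence the phantom phase
requires either $\gamma<-1$ or a negative energy density $\rho f$.

It is known that exotic matter can be avoided. In scalar-tensor gravity the
crossing can occur in the metric to which matter is coupled \cite{ST}. An
interaction with dark matter can also imitate a crossing for an observer who
takes the particle masses to be constant \cite{apparent}, and this mechanism is
now being compared with the data \cite{recent}. Further exact Friedmann
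solutions have been obtained by symmetry and integrability methods
\cite{exactFRW}. In these works inhomogeneities are absent or are treated
approximately. Exact inhomogeneous solutions of scalar-tensor gravity have
mostly been sought under a symmetry assumption, such as spherical symmetry
\cite{spherical}.

In general relativity, exact cosmologies without symmetry were found by Szekeres
for dust \cite{Szekeres,BST} and by Szafron for a fluid with homogeneous
pressure \cite{Szafron}. They can be viewed as exact perturbations of a
Friedmann universe \cite{GW}, also in the presence of a cosmological constant
\cite{BSS,MB}. Including a scalar field has proved difficult. Barrow and
Paliathanasis \cite{BP} added a homogeneous field which does not interact with
the dust, but the resulting spacetimes were shown to be spatially homogeneous
\cite{comment}. Paliathanasis, Leon and Barrow \cite{PLB} studied an interacting
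field, taking the density to depend only on time. Szafron metrics have also been
interpreted as mixtures of two fluids \cite{LT,SQM}. When the homogeneous fluid
was identified with a scalar field in \cite{SQM}, the coupling function was
allowed to depend explicitly on position.

The difficulty is that the Klein-Gordon equation of a rolling homogeneous field
without coupling forces the expansion rate to be homogeneous. Our observation is
that the chameleon term, which is proportional to the local density, can cancel
the inhomogeneous part of the friction term exactly. The cancellation imposes
only one condition on the two functions of the model, so enough freedom remains
to prescribe the evolution. The metrics obtained belong to Szafron's class. What
is new is that they solve the full field equations of a covariant chameleon
model. To our knowledge, they are the first exact chameleon cosmologies with
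dust which have no symmetry.

We use units with $8\pi G=3$ and the standard conformal coupling
\cite{chameleon}. The dust follows geodesics of the {\it matter metric}
$\tilde g_{\mu\nu}=A^2(\phi)g_{\mu\nu}$, where $A>0$. In the {\it Einstein
metric} $g_{\mu\nu}$ the remaining equations are
\begin{align}
&G_{\mu\nu}=3\left[An\,u_\mu u_\nu+\partial_\mu\phi\,\partial_\nu\phi
-g_{\mu\nu}\left(\tfrac12(\partial\phi)^2-V\right)\right],
\label{Einstein}\\
&\Box\phi+V_\phi+nA_\phi=0,\qquad \nabla_\mu(nu^\mu)=0.
\label{KG}
\end{align}
On a Friedmann background these are the equations of \cite{CK}, with $f^\gamma$
renamed $A$ and the pressure then set to zero. For $n>0$ the source in
Eq.~(\ref{Einstein}) obeys the null energy condition. There are no ghosts, and
the scalar and tensor characteristics are the light cones.

We look for solutions with $\phi=\phi(\eta)$, comoving dust, and
\begin{equation}
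ds^2=b^2(\eta)\left[d\eta^2-dx^2-dy^2-Z^2(\eta,x,y,z)\,dz^2\right].
\label{metric}
\end{equation}
The matter metric is then
\begin{equation}
d\tilde s^2=dt^2-a^2\left[dx^2+dy^2+Z^2dz^2\right],\qquad
a=Ab,\qquad dt=a\,d\eta.
\label{mattermetric}
\end{equation}
A prime denotes $\partial/\partial\eta$, a dot denotes $\partial/\partial t$,
and $h=b'/b$, $H=\dot a/a$. An observer moving with the dust measures the local
Hubble parameter
\begin{equation}
{\cal H}=H+\frac{\dot Z}{3Z},
\label{localH}
\end{equation}
one third of the volume expansion rate, and infers
$w=-1-2\dot{\cal H}/(3{\cal H}^2)$. Thus, as in \cite{CK}, a crossing is a change
of sign of the time derivative of the Hubble parameter. Unlike \cite{CK}, we
measure it in the matter metric. This cannot be avoided with ordinary matter,
since the Friedmann expansion rate of the Einstein metric always decreases.

In Sec.~2 we derive the solutions and the condition for their existence. In
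Sec.~3 we give an elementary Bang-to-Rip model. In Sec.~4 we prescribe the
evolution and find the exact bound on the parameter $\alpha$ of
Eq.~(\ref{law}). Section~5 treats positive potentials, and Sec.~6 concludes.

\section{Exactly solvable chameleon models without symmetry}

We assume throughout that the field rolls, $\phi'\neq0$. The comoving worldlines
are geodesics of (\ref{mattermetric}), and the conservation law in (\ref{KG})
says that $b^3Zn$ does not depend on $\eta$. Once this law and the Einstein
equations hold, the Klein-Gordon equation follows from the Bianchi identity.

For the metric (\ref{metric}), the off-diagonal Einstein equations and the
equality of the three pressures give
\begin{equation}
Z_{xy}=Z'_x=Z'_y=0,\qquad Z_{xx}=Z_{yy}=Z''+2hZ'.
\label{isotropy}
\end{equation}
The two remaining equations are
\begin{align}
&2h'+h^2=-\tfrac32\phi'^2+3b^2V,
\label{pressure}\\
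&h^2+\frac{2hZ'-Z_{xx}-Z_{yy}}{3Z}=\tfrac12\phi'^2+b^2V+b^2An.
\label{energy}
\end{align}
Equations (\ref{isotropy}) show that $Z_{xx}=Z_{yy}$ is a function $k(z)$ of $z$
alone. Their general solution is \cite{Szekeres,Szafron}
\begin{align}
&Z=N+F(\eta,z),\qquad
N=\tfrac12k(z)(x^2+y^2)+c_1(z)x+c_2(z)y+c_0(z),
\label{Zgeneral}\\
&F''+2hF'=k.
\label{F1}
\end{align}

Let us define $M$, for the moment a function of $\eta$, by
\begin{equation}
h^2=\tfrac12\phi'^2+b^2V+\frac{MA}{b}.
\label{Friedmann}
\end{equation}
Then Eq.~(\ref{energy}) becomes
\begin{equation}
b^3Zn=MN+\left[MF+\frac{2b}{3A}(hF'-k)\right].
\label{number}
\end{equation}
Suppose that the density depends on $x$ or $y$. Then so does $N$. The left-hand
side of (\ref{number}) is independent of time and the bracket is independent of
$x$ and $y$. Differentiating with respect to $x$ or $y$, we see that $M$ is
constant. Equations (\ref{pressure}) and (\ref{Friedmann}) now state that $b$
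and $\phi$ form a flat Friedmann solution with density $M/b^3$. We call it the
background, and we consider backgrounds with $M>0$. Eliminating $V$ between these
two equations gives
\begin{equation}
h^2-h'=\frac32\left(\phi'^2+\frac{MA}{b}\right).
\label{Raych}
\end{equation}

The bracket in (\ref{number}) must depend on $z$ only. We make it vanish by
moving a function of $z$ from $F$ to $c_0$. Then
\begin{equation}
hF'+\frac{3MA}{2b}F=k,\qquad n=\frac{MN}{b^3Z}.
\label{F2}
\end{equation}
Differentiate the first of these equations, remove $F''$ by means of (\ref{F1}),
and remove $k$ by means of (\ref{F2}). The result is the identity
\begin{equation}
\left(h^2-h'-\frac{3MA}{2b}\right)F'=\frac{3MA'}{2b}F.
\label{identity}
\end{equation}
By (\ref{Raych}) it reads $\phi'^2F'=MA'F/b$. This is a first-order linear
equation whose coefficients do not depend on $z$. Hence $F=\beta(z)D(\eta)$, and
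by (\ref{F1}) $k=\kappa\beta(z)$ with a constant $\kappa$. The function $F$ is
not identically zero, because $n$ is inhomogeneous. Equations (\ref{F1}) and
(\ref{F2}) reduce to
\begin{equation}
(b^2D')'=\kappa b^2,\qquad hD'+\frac{3MA}{2b}D=\kappa,
\label{main}
\end{equation}
and they imply
\begin{equation}
\phi'^2D'=\frac{MA'}{b}D.
\label{cancel}
\end{equation}
Conversely, if (\ref{main}) holds on a Friedmann background, then $F=\beta D$
and $k=\kappa\beta$ satisfy (\ref{F1}) and (\ref{F2}), and therefore all the
field equations. We have proved the following statement.

{\it A Friedmann solution with $M>0$ and $\phi'\ne0$ is the background of a
solution (\ref{metric}) whose density depends on $x$ or $y$ if and only if
Eqs.~(\ref{main}) have a common solution $D\not\equiv0$ for some constant
$\kappa$. All such solutions are given by $Z=N+\beta D$ and $n=MN/(b^3Z)$, with
$k=\kappa\beta$ and arbitrary functions $\beta,c_0,c_1,c_2$ of $z$.}

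Equation (\ref{cancel}) is the cancellation announced in the Introduction.
Indeed, the Klein-Gordon equation multiplied by $b^2$ differs from its
background version by $(\beta/Z)(\phi'D'-MA_\phi D/b)$. If $A$ is constant,
Eqs.~(\ref{cancel}) and (\ref{main}) force $D=0$, in agreement with
\cite{comment}. The coupling is therefore essential.

To construct models we read these equations backwards. Take any smooth positive
functions $b,A,D$ of $\eta$ which satisfy (\ref{main}) with $A'>0$ and $D'>0$.
Define $\phi$ and $V$ by
\begin{equation}
\phi'=\sqrt{\frac{MA'D}{bD'}},\qquad
V=\frac{1}{b^2}\left(h^2-\frac{\phi'^2}{2}-\frac{MA}{b}\right).
\label{reconstruct}
\end{equation}
The identity (\ref{identity}) for $D$ is a consequence of (\ref{main}) alone,
and it now gives (\ref{Raych}). The definition of $V$ gives (\ref{Friedmann}),
and these two equations give (\ref{pressure}). Since $\phi$ is strictly
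increasing, $V$ and $A$ are smooth single-valued functions of $\phi$ on its
range.

All the models constructed in this way below have $\kappa>0$. For them we use
the subfamily
\begin{equation}
Z=1+\beta(z)\left[\tfrac12\kappa r^2+D(\eta)\right],\qquad
r^2=(x-x_0(z))^2+(y-y_0(z))^2,
\label{family}
\end{equation}
parametrized as in \cite{MB}. Here $\beta\geq0$, $x_0$ and $y_0$ are arbitrary
smooth functions. Since $Z\geq1$, the solution is regular on all of
$\mathbb R^3$ as long as the background is, and there is no shell crossing. In
terms of $q=1/\beta+\kappa r^2/2\in(0,\infty]$ we have
\begin{equation}
n=\frac{M}{b^3}\,\frac{1}{1+D/q}>0,\qquad
{\cal H}=H+\frac{\dot D}{3(q+D)}.
\label{nH}
\end{equation}
These solutions describe underdense regions of arbitrary depth, strung along an
arbitrary curve $(x_0(z),y_0(z),z)$. The Friedmann solution is the member with
$\beta=0$.

Let us check that there is generically no symmetry, as is known for pure dust
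\cite{BST}. Assume that at some $z$ we have $\beta>0$, $\beta_z\neq0$ and
$(x_{0z},y_{0z})\neq(0,0)$. The total source is a perfect fluid whose energy
density and pressure have a positive sum. A Killing vector $\xi$ of $g$ therefore
preserves $u^\mu$, and with it the eigenvalues and eigenspaces of the expansion
tensor.

The double eigenvalue $h/b$ strictly decreases by (\ref{Raych}), so $\xi$
preserves $\eta$. The simple eigenvalue exceeds it by $D'/[b(q+D)]$, so $\xi$
preserves $q$. It then preserves the lengths of the projections of the gradient
of $q$ onto the two eigenspaces, that is, the functions
\[
q_x^2+q_y^2=2\kappa\left(q-\frac1\beta\right),\qquad
\frac{q_z^2}{\beta^2(q+D)^2}.
\]
The first shows that $\xi$ preserves $\beta$, and hence $z$. The second then
shows that it preserves $q_z^2$. But
\[
\frac{\partial(q,q_z)}{\partial(x,y)}
=\kappa^2\left[(y-y_0)x_{0z}-(x-x_0)y_{0z}\right]
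\]
is not identically zero. So $\xi$ annihilates four independent functions on an
open set. It vanishes there and, being a Killing vector, it vanishes everywhere.
{\it Thus, generic solutions (\ref{family}) have no Killing vectors.}

The condition (\ref{main}) with $\kappa\ne0$ also has a consequence for small
perturbations of arbitrary shape. Put $x_0=y_0=0$ and $\kappa\beta=\zeta_{zz}$,
and work to first order in $\zeta(z)$, with no restriction on the sign of
$\beta$. The substitution $x\to(1+\zeta)x$, $y\to(1+\zeta)y$,
$z\to z+\int\zeta\,dz-\zeta_zr^2/2$ gives
\begin{equation}
-g_{ij}=b^2\left[(1+2\zeta)\delta_{ij}
+\frac{2D}{\kappa}\partial_i\partial_j\zeta\right],\qquad
\frac{\delta n}{n}=-\frac{D}{\kappa}\nabla^2\zeta,\qquad \delta\phi=0.
\label{linear}
\end{equation}
Superposing plane waves in all directions, we see that (\ref{linear}) solves the
linearized equations for any $\zeta(x,y,z)$. In this mode the fifth force
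vanishes at every wavelength, although $A_\phi\neq0$. Geodesic motion of
interacting dark matter is postulated in some models of vacuum energy
\cite{Wands}. Here it follows from the equations of a canonical field.

\section{An elementary Bang-to-Rip model}

Let us take
\begin{equation}
H^2=M\left(\frac{1}{a^3}+a^2\right),\qquad A=\sqrt{1+a^5},\qquad
b=\frac aA,\qquad D=a.
\label{model1}
\end{equation}
Then $a'=a^2H=A\sqrt{Ma}$, and
\[
b^2D'=\frac{\sqrt M\,a^{5/2}}{A},\qquad
hD'=M\left(1-\tfrac32a^5\right),\qquad
\frac{3MA}{2b}D=\tfrac32M(1+a^5).
\]
Since $d(a^{5/2}/A)/da=\frac52a^{3/2}/A^3$, both equations (\ref{main}) hold
with $\kappa=5M/2$. Equation (\ref{reconstruct}) gives
$\phi'=\sqrt{5M/2}\,a^2$, which integrates to
\begin{equation}
\sinh\left(\sqrt{\tfrac52}\,\phi\right)=a^{5/2}.
\label{phi1}
\end{equation}
It also gives
\[
V=\frac{M}{a^3}\left[\left(1-\tfrac32a^5\right)^2
-\tfrac54a^5(1+a^5)-(1+a^5)^2\right]=-\tfrac{25}{4}Ma^2.
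\]
The two functions of the model are therefore
\begin{equation}
A(\phi)=\cosh\left(\sqrt{\tfrac52}\,\phi\right),\qquad
V(\phi)=-\tfrac{25}{4}M\sinh^{4/5}\left(\sqrt{\tfrac52}\,\phi\right),
\qquad \phi>0,
\label{functions1}
\end{equation}
and the exact matter metric, with $a$ as the time coordinate, is
\begin{equation}
d\tilde s^2=\frac{a\,da^2}{M(1+a^5)}-a^2\left\{dx^2+dy^2
+\left[1+\beta(z)\left(a+\tfrac54Mr^2\right)\right]^2dz^2\right\}.
\label{solution1}
\end{equation}

As $a\to0$, the coupling $A_\phi$ and the density contrast vanish, and each
worldline starts from an ordinary dust Big Bang with $a\propto t^{2/3}$. At the
finite time
\[
t_R=\int_0^\infty\frac{\sqrt a\,da}{\sqrt{M(1+a^5)}}
\]
all three scale factors and all three expansion rates diverge. This is a Big
Rip. The background expands exactly as if it contained dust and a phantom fluid
with $w=-5/3$, although no such fluid is present. The Einstein scale factor $b$
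meanwhile recollapses. A similar relation between the two metrics is familiar
from pre-big-bang cosmology \cite{GV}.

Let us count the crossings. By (\ref{nH}), ${\cal H}=H(3q+4a)/[3(q+a)]$. With
$\sigma=a^5/(1+a^5)$ we find
\begin{align*}
&L\equiv\frac{\partial\ln{\cal H}}{\partial\ln a}=-\frac32+\frac52\sigma+\Delta,\\
&\Delta=\frac{4a}{3q+4a}-\frac{a}{q+a}=\frac{qa}{(3q+4a)(q+a)}.
\end{align*}
The function $L$ tends to $-3/2$ at the Big Bang and to $1$ at the Big Rip. The
second expression for $\Delta$ gives $0\leq\Delta<1/7$, and the first gives
$\partial\Delta/\partial\ln a\geq-1/4$. At any zero of $L$ we therefore have
$1/2<\sigma\leq3/5$ and
\[
\frac{\partial L}{\partial\ln a}\geq\frac{25}{2}\sigma(1-\sigma)-\frac14
\geq\frac{11}{4}>0.
\]
Hence $L$ has exactly one zero.

{\it For every choice of $\beta\geq0$, $x_0$ and $y_0$, every dust worldline of
(\ref{solution1}) goes from a Big Bang to a Big Rip and crosses the phantom
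divide line exactly once.} The crossing occurs at $a^5=3/2$ where $\beta=0$, and
earlier, at a position-dependent time, where $\beta>0$.

\section{Parameters of the Bang-to-Rip evolution}

We now prescribe the background. Let $a(t)$ be any smooth function which grows
from $0$ to $\infty$ on a finite interval $0<t<t_R$, with
\begin{equation}
\eta_R\equiv\int_0^{t_R}\frac{dt}{a}<\infty,\qquad \inf\dot a>0.
\label{conditions}
\end{equation}
Put $B=b^2$, $v=D'$ and $A=a/b$. For $v>0$, Eqs.~(\ref{main}) are equivalent to
\begin{equation}
D'=v,\qquad v'=-\kappa+\frac{3MaD}{B},\qquad B'=\frac{2\kappa B-3MaD}{v}.
\label{system}
\end{equation}
We solve this system with $D=0$ and $v=B=1$ at the Big Bang, $\eta=0$. We choose
positive $\kappa$ and $M$ such that
\begin{equation}
\eta_R\,(8\kappa+12Mt_R)<\tfrac12,\qquad 2\kappa<\inf\dot a.
\label{small}
\end{equation}

As long as $v$ and $B$ lie in $[1/2,2]$, we have $0\le D\leq2\eta_R$, and both
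$|v'|$ and $|B'|$ are at most $8\kappa+12M\eta_Ra$. Since $\int a\,d\eta=t_R$,
the first inequality (\ref{small}) keeps $v$ and $B$ within a distance less than
$1/2$ from $1$. So they never leave $[1/2,2]$, and the solution exists up to the
Big Rip. Moreover, $h\leq\kappa/v\leq2\kappa$, and the second inequality gives
\[
\frac{A'}{A}=\dot a-h>0.
\]
Thus the construction (\ref{reconstruct}) applies. On each worldline $Z$ is
bounded, $Z\ge1$ and ${\cal H}\geq H$, so both singularities of the background
are present on all worldlines.

{\it Every Bang-to-Rip evolution satisfying (\ref{conditions}) is the background
of a family (\ref{family}) in a ghost-free chameleon model.}

For the law (\ref{law}) there are two cases.

\medskip
\noindent{\bf Case I: $0<\alpha<1$.} The integral in (\ref{conditions})
converges and $\dot a\to\infty$ at both ends, so the family exists. We show that
for sufficiently small $\kappa$ and $M$ the crossing is unique on every
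worldline, whatever the functions $\beta\ge0,x_0,y_0$ are.

Write ${\cal H}=H+S/3$, where $S=\dot D/(q+D)\geq0$. Since $\dot D=v/a$, we have
\begin{equation}
\dot S=-S(K+S),\qquad K=H+E,\qquad
E=\frac1v\left(\frac{\kappa}{a}-\frac{3MD}{B}\right).
\label{S}
\end{equation}
Here $H\geq4\alpha/t_R$ and $E\geq-24M\eta_R$, so $K>0$ for small $M$. Then
$\dot S\leq0$. It follows that $\dot{\cal H}<0$ for $t<t_R/2$ and
$\dot{\cal H}\le0$ at $t=t_R/2$.

Now let $t\geq t_R/2$ and put $\tau=t_R-t\leq t$. Differentiating (\ref{S}), we
get
\begin{align*}
&\ddot S=S(K+S)(K+2S)-S\dot K\geq-S(\dot H+\dot E),\\
&\dot E=E^2-\frac{\kappa H}{av}-\frac{3M}{v}\frac{d}{dt}\left(\frac DB\right).
\end{align*}
On this interval $1/a$ and $d(D/B)/dt$ are bounded, uniformly in the parameters
allowed by (\ref{small}). Hence $\dot E\leq C_1(\kappa+M)$, where $C_1$ depends
only on the background law. Also $D\geq\eta/2\geq t/(2a)$, so that
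$S\leq v/(aD)\leq4/t$ for all $q$. Finally, $0\leq\dot H\leq\alpha/\tau^2$ and
$\ddot H=2\alpha(\tau^{-3}+t^{-3})$. Therefore
\[
\ddot{\cal H}\geq\frac{2\alpha}{\tau^3}+\frac{2\alpha}{t^3}
-\frac{4}{3t}\left(\frac{\alpha}{\tau^2}+C_1(\kappa+M)\right)
\geq\frac{2\alpha}{3\tau^3},
\]
provided that $C_1(\kappa+M)\leq3\alpha/(2t_R^2)$. So $\dot{\cal H}$ increases
strictly to $+\infty$ on $[t_R/2,t_R)$, and it changes sign exactly once.

\medskip
\noindent{\bf Case II: $\alpha\geq1$.} Now the Big Bang lies at $\eta=-\infty$,
and $\dot a\leq C_2$ near it for some constant $C_2$. Suppose that (\ref{main})
has a solution $D\not\equiv0$, with $\kappa$ of any sign. By (\ref{cancel}), $D$
has no zeros. Changing the signs of $D$ and $\kappa$ if necessary, we take
$D>0$. The function $b^2D'$ is strictly monotonic or constant, and by
(\ref{main}) it is not identically zero. So $D'$ has a definite sign on a
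half-line $\eta\leq\eta_1$. By (\ref{cancel}), $A'$ has the same sign.

Suppose first that $D'<0$. Then $A\geq A_1\equiv A(\eta_1)$, and $U=1/b=A/a$
grows monotonically to infinity towards the past. Equation (\ref{Raych}) gives
$U''\geq\frac32MA_1U^2$, whence $U'^2\geq MA_1[U^3-U^3(\eta_1)]$. Thus $U$
becomes infinite at a finite $\eta$, which is a contradiction.

Suppose next that $D'>0$. Then $D'$ is integrable on the half-line, because
$D>0$. Also $h=\dot a-A'/A<C_2$. There are three possibilities.
\begin{itemize}
\item If $\kappa>0$, then $D''\geq\kappa-2C_2D'$. By integrability,
$D'<\kappa/(4C_2)$ at some moment. Going backwards from it, $D'$ decreases at a
rate of at least $\kappa/2$ and reaches zero.
\item If $\kappa<0$, then $D''=-\kappa+3MAD/b>|\kappa|$, and again $D'$ reaches
zero in the past.
\item If $\kappa=0$, then $b^2D'=c>0$ and $h=-3MaD/(2c)$. This is integrable,
since $D$ is bounded and $\int a\,d\eta<\infty$. So $b$ and $D'$ have finite
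positive limits at $-\infty$, and $D'$ is not integrable.
\end{itemize}
Each possibility gives a contradiction, so the inhomogeneous family does not
exist.

The Friedmann evolution itself can still be obtained without ghosts. Place the
Big Rip at $\eta=0$ and define $U=1/b$ by $U''=ae^{\eta}$, with $U$ and $U'$
vanishing at $-\infty$. Then $0<U\leq t_Re^\eta$. With $A=aU$, Eq.~(\ref{Raych})
gives
\[
\phi'^2=\frac aU\left(\tfrac23e^\eta-MU^3\right),
\]
which is positive for $Mt_R^3<2/3$. The potential follows from
(\ref{Friedmann}).

\medskip
{\it The law (\ref{law}) has a ghost-free chameleon realization for every
$\alpha>0$. It is the background of the inhomogeneous solutions of Sec.~2 in
some model if and only if $\alpha<1$. In that case the model can be chosen so
that every dust worldline of every solution (\ref{family}) crosses the phantom
divide line exactly once.} The range $\alpha<1$ includes the radiation-like and
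dust-like values $1/2$ and $2/3$.

\section{Models with a positive potential}

The same solutions describe ever-expanding universes with coupled dark matter.
Here it is natural to prescribe the Einstein scale factor $b$, which is the one
seen by uncoupled matter. Let $\bar\varepsilon=h^2/b^2$ be the background energy
density and $P$ the pressure, and put
\[
m=\tfrac23b\,(h^2-h')=b^3(\bar\varepsilon+P).
\]
Suppose that $b$ grows from $0$ to $\infty$ with $h>0$ and starts as a dust
universe: $b\simeq M\eta^2/4$, $h\simeq2/\eta$ and $m\to M$ as $\eta\to0$.
Suppose also that $m'>0$. This means that the jerk parameter
$j=b^2(d^3b/dT^3)/(db/dT)^3$, where $dT=b\,d\eta$, is below its $\Lambda$CDM
value $1$.

We solve (\ref{main}) with $\kappa=1$ by setting
\begin{equation}
D'=\frac{1}{b^2}\int_0^\eta b^2d\eta,\qquad D(0)=0,\qquad
A=\frac{2b\,(1-hD')}{3MD}.
\label{quadratures}
\end{equation}
Differentiation gives $(MAD)'=mD'$, and $MAD\to0$ as $\eta\to0$. Thus $MA$ is an
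average of the increasing function $m$ over the past, and $M<MA<m$. It follows
that $MA'D=(m-MA)D'>0$, so the construction (\ref{reconstruct}) applies.

Furthermore, $P'=m'/b^3>0$. If $P$ ever became nonnegative, it would later
exceed a positive constant. The equation
$d\bar\varepsilon/d\ln b=-3(\bar\varepsilon+P)$ would then make
$\bar\varepsilon$ negative, which is impossible. Hence $P<0$ and
$V=\phi'^2/(2b^2)-P>0$.

{\it Every unbounded expansion which starts as a dust universe and has $j<1$ is
the background of a family (\ref{family}) in a ghost-free model with $V>0$. The
model is given by the quadratures (\ref{quadratures}) and (\ref{reconstruct}).}
The limit $j=1$ gives $A=1$ and the growing $\Lambda$CDM solutions of
\cite{BSS,MB}. Uncoupled baryons can be included without changing the solution.
One splits $An$ into $A_Bn$ and $(A-A_B)n$, with a constant $0<A_B<1$.

There is again an elementary example. Put $s=D^3$, $0<s<1$, and
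\begin{equation}
D'=\sqrt{MD(1-s)},\qquad b=\frac{D}{(1-s)^{2/3}},\qquad
A=\frac{1-\frac23s}{(1-s)^{2/3}}.
\label{model2}
\end{equation}
Then
\[
b^2D'=\frac{\sqrt M\,D^{5/2}}{(1-s)^{5/6}},\qquad hD'=M(1+s),\qquad
\frac{3MA}{2b}D=M\left(\tfrac32-s\right),
\]
and (\ref{main}) holds with $\kappa=5M/2$. From (\ref{reconstruct}) we obtain
\[
\phi'^2=\frac{2Ms^2}{3D(1-s)},\qquad V=\tfrac{11}{3}M(1-s)^{1/3}.
\]
The first equation integrates to $1-s=e^{-3\psi}$, where
$\psi=\sqrt{3/2}\,\phi$. In terms of the reduced Planck mass,
$\psi=\phi/(\sqrt2M_P)$. The model is therefore exponential quintessence, with
\begin{equation}
V=\tfrac{11}{3}M\,e^{-\psi},\qquad
A=\tfrac13e^{2\psi}+\tfrac23e^{-\psi}.
\label{functions2}
\end{equation}
Its background passes from a dust era to accelerated expansion with
$b\propto T^4$.

This model has an apparent crossing in the sense of \cite{apparent}. An observer
at $s=s_0$ who takes the particle masses to be constant assigns the energy
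density $A_0n$ to matter, where $A_0=A(s_0)$. The remainder $\varepsilon_{DE}$
is assigned to dark energy. In the full inhomogeneous solution,
\begin{equation}
\varepsilon_{DE}+P=\frac{M}{b^3}
\left[\frac{2s^2}{3(1-s)^{5/3}}-\frac{A_0-A}{1+D/q}\right].
\label{apparent}
\end{equation}
The first term in the bracket increases from zero. The fraction subtracted from
it decreases from $A_0-1>0$ to zero on $0<s<s_0$, and is negative afterwards. So
the bracket changes sign exactly once, and at that moment
$\varepsilon_{DE}=-P=V(1-s/11)>0$.

{\it On every worldline, $w_{DE}=P/\varepsilon_{DE}$ passes through $-1$ exactly
once, from below, before the epoch $s_0$.} At much earlier times
$\varepsilon_{DE}$ changes sign. This is an artifact of the subtraction, and all
physical densities are positive.

As an illustration, the background matter fraction is
$(1-s)(1-\frac23s)/(1+s)^2$, which equals $7/24\approx0.29$ at $s_0=1/3$. For
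$q=\infty$ the bracket in (\ref{apparent}) then vanishes at $s\approx0.14$,
which corresponds to a redshift of about $0.6$. The direction of the crossing is
the one indicated in \cite{DESI}. We have not fitted the model to data.

\section{Conclusion}

We have found the necessary and sufficient condition for a chameleon model with
dust to admit the inhomogeneous solutions of Sec.~2 on a flat Friedmann
background. When it holds, the Friedmann solution belongs to an
infinite-dimensional family of exact solutions, and the generic members of the
families (\ref{family}) have no symmetry. This extends the Bang-to-Rip solution
of \cite{CK} in two directions: the exotic matter is removed, and so are
homogeneity and isotropy. For the law (\ref{law}) the second extension is
possible precisely when $\alpha<1$. The models (\ref{functions1}) and
(\ref{functions2}) give elementary examples of a true and of an apparent
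crossing.

The construction is restricted to pressureless matter, and the Bang-to-Rip
potential (\ref{functions1}) is negative. We do not claim that the solutions are
attractors, since general initial data also excite scalar and gravitational
waves. We have not studied local screening. The solutions can serve as exact
nonlinear tests for perturbative and numerical treatments of coupled dark
energy.

\end{document}
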